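\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[The Myhill property without tilings or entropy]
{The Myhill property for amenable semigroups without tilings or entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ceccherini-Silberstein and Coornaert showed that pre-injective cellular automata
with finite alphabet over cancellative left-amenable semigroups are surjective.
We derive their theorem from a single elementary counting inequality.
\end{abstract}
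\maketitle

\section{Introduction}

Let $S$ be a semigroup and $A$ a finite set, the \emph{alphabet}.
A \emph{configuration} is an element of $A^S$.
The \emph{shift} of a configuration $x$ by $s \in S$ is the configuration $sx$
given by $(sx)(t) := x(ts)$.
For $W \subset S$, we write $\pi_W \colon A^S \to A^W$ for the \emph{projection}
$x \mapsto x\vert_W$.

A \emph{cellular automaton} is a map $\tau \colon A^S \to A^S$ of the form
\begin{equation}
\label{e:local}
\tau(x)(t) = \mu((tx)\vert_M) \qquad (x \in A^S,\ t \in S),
\end{equation}
where $M \subset S$ is a finite set, called a \emph{memory set}, and $\mu$ is a map
from $A^M$ to $A$. In particular, $\tau(x)(t)$ depends only on $x\vert_{Mt}$.
The automaton is \emph{pre-injective} if distinct configurations that differ at only
finitely many points always have distinct images.

The semigroup $S$ is \emph{left-amenable} if the space of bounded real functions on
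$S$ carries a positive linear functional $\lambda$ with $\lambda(1) = 1$ that takes
the same value on $f$ and on $t \mapsto f(st)$, for every $f$ and every $s \in S$.
It is \emph{left-cancellative} if $st = st'$ forces $t = t'$,
\emph{right-cancellative} if $ts = t's$ forces $t = t'$, and \emph{cancellative} if
both laws hold.

Over $\Z^2$, surjective cellular automata are pre-injective by a theorem of Moore
\cite{moore}, and the converse is due to Myhill \cite{myhill}.
This equivalence, the Garden of Eden theorem, holds over groups of subexponential
growth \cite{machi-mignosi} and more generally over amenable groups \cite{cms}.
Both implications fail over every non-amenable group
\cite{bartholdi-moore}, \cite{bartholdi-myhill}.
Among semigroups, Moore's implication already fails over $\N$.
Ceccherini-Silberstein and Coornaert \cite[Theorem~1.1]{cc} showed that Myhill's
implication survives, and our purpose is to give a simpler proof of their result.

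\begin{theorem}[Ceccherini-Silberstein and Coornaert]
\label{t:main}
If $S$ is a cancellative left-amenable semigroup and $A$ is a finite set, then all
pre-injective cellular automata $\tau \colon A^S \to A^S$ are surjective.
\end{theorem}

\begin{corollary}
Over such a semigroup, all injective cellular automata with finite alphabet are
surjective. \qed
\end{corollary}

The proof in \cite{cc} has two halves.
Estimates on boundaries of F\o lner sets show that the image $Y$ of a pre-injective
automaton has maximal entropy.
A tiling of $S$ is then constructed, shown to have positive density, and used to
prove that a missing pattern would make the entropy drop.
A second proof, due to Bartholdi and recorded at the end of \cite{cc}, embeds $S$ in
an amenable group by Ore's theorem and invokes the Garden of Eden theorem for that
group. The usual proof of the latter consists of the same two halves
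(see \cite[Section~5]{survey}).
An entropy gap also underlies the Myhill-type theorems for more general actions in
\cite{li} and \cite{huang}.

We replace both halves by one inequality.
For all non-empty finite sets $K,F \subset S$, and with no amenability assumption,
one has
\begin{equation}
\label{e:main}
|A|^{|D|} \leq |\pi_K(Y)|^{|F|/|K|},
\qquad \text{where } D := \bigcap_{u \in MK} uF .
\end{equation}
F\o lner's condition makes $|D|/|F|$ as close to $1$ as we wish, so that
$\pi_K(Y) = A^K$.
No boundaries, tilings, entropy, or group of quotients are involved, and the argument
applies unchanged when $S$ is a group.
We quote only F\o lner's condition and the compactness of $A^S$, as both earlier
proofs do, together with the inequality of arithmetic and geometric means.

Inequality \eqref{e:main} comes from the counting form of Shearer's inequality
\cite{cgfs}, an extension of the Loomis--Whitney inequality \cite{lw}.
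We prove it in a few lines by a variant of the slicing induction of \cite{bt} and
\cite{dfr}.
The idea of applying such an inequality to overlapping translates of a finite set is
borrowed from the ``infimum rule'' for the entropy of amenable group actions; see
Moulin Ollagnier \cite{ollagnier} and especially Downarowicz, Frej and Romagnoli
\cite{dfr}, whose argument for subshifts is the closest to ours.
What we add is to apply it directly to the finite set of images of the configurations
supported in $D$, and to choose $D$ so that no inverses and no error terms appear.

Section~\ref{s:folner} recalls F\o lner's condition and Section~\ref{s:projections}
treats Shearer's inequality.
Inequality \eqref{e:main} and Theorem~\ref{t:main} are proved in
Section~\ref{s:proof}.
Section~\ref{s:example}, which the proof does not use, shows that
left-cancellativity alone would not be enough.

\section{F\o lner sets}
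\label{s:folner}

Amenability enters only through the following classical fact
\cite[Theorem~3.5]{namioka}.

\begin{theorem}[F\o lner--Frey--Namioka]
\label{t:folner}
Given a finite subset $U$ of a left-amenable semigroup $S$ and $\delta > 0$, some
non-empty finite set $F \subset S$ satisfies $|uF \setminus F| \leq \delta |F|$ for
every $u \in U$.
\end{theorem}

\begin{corollary}
\label{c:folner}
Given a non-empty finite subset $U$ of a left-cancellative left-amenable semigroup
$S$ and $\varepsilon > 0$, some non-empty finite set $F \subset S$ satisfies
$|\bigcap_{u \in U} uF| \geq (1 - \varepsilon)|F|$.
\end{corollary}

\begin{proof}
Take $F$ as in Theorem~\ref{t:folner} with $\delta = \varepsilon/|U|$.
Since $|uF| = |F|$, we have $|F \setminus uF| = |uF \setminus F| \leq \delta|F|$ for
$u \in U$. Hence the intersection misses at most $\varepsilon |F|$ points of $F$.
\end{proof}

\section{Projections}
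\label{s:projections}

We say that a set $Z \subset A^S$ \emph{varies} at $t \in S$ if $z(t) \neq z'(t)$ for
some $z,z' \in Z$.

\begin{proposition}[Shearer's inequality]
\label{p:shearer}
Let $Z \subset A^S$ be non-empty and finite, let $(W_i)_{i \in I}$ be a finite family
of subsets of $S$, and let $n \geq 1$ be an integer.
Suppose that each point at which $Z$ varies lies in $W_i$ for at least $n$ indices
$i$. Then
\[
|Z| \leq \prod_{i \in I} |\pi_{W_i}(Z)|^{1/n}.
\]
\end{proposition}

\begin{proof}
Call the right-hand side $P$.
We use induction on $|Z|$, the case $|Z| = 1$ being trivial.
If $|Z| \geq 2$, choose a point $t$ at which $Z$ varies and a set $J$ of $n$ indices
$i$ with $t \in W_i$.
For each value $a$ taken at $t$ by an element of $Z$, put
\[
Z_a := \{z \in Z : z(t) = a\}
\quad \text{and} \quad
r_i(a) := \frac{|\pi_{W_i}(Z_a)|}{|\pi_{W_i}(Z)|} \leq 1 .
\]
The set $Z_a$ is smaller than $Z$ and inherits the hypothesis.
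By induction and the inequality of arithmetic and geometric means,
\begin{equation}
\label{e:slice}
|Z_a| \leq P \prod_{i \in I} r_i(a)^{1/n}
\leq P \prod_{i \in J} r_i(a)^{1/n}
\leq \frac{P}{n} \sum_{i \in J} r_i(a).
\end{equation}
For $i \in J$ we have $t \in W_i$, so the sets $\pi_{W_i}(Z_a)$ partition
$\pi_{W_i}(Z)$ and $\sum_a r_i(a) = 1$.
Summing \eqref{e:slice} over $a$ therefore gives $|Z| \leq P$.
\end{proof}

\section{Projections and cellular automata}
\label{s:proof}

We now prove \eqref{e:main}, using each cancellation law once.

\begin{lemma}
\label{l:count}
Let $S$ be a cancellative semigroup, $A$ a non-empty finite set, and
$\tau \colon A^S \to A^S$ a pre-injective cellular automaton with image $Y$ and
non-empty memory set $M$.
Let $K,F \subset S$ be non-empty and finite, and put $D := \bigcap_{u \in MK} uF$.
Then
\[
|A|^{|D|} \leq |\pi_K(Y)|^{|F|/|K|}.
\]
\end{lemma}

\begin{proof}
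Fix $a_0 \in A$, and let $Z \subset Y$ consist of the images of the configurations
that equal $a_0$ outside the finite set $D$.
By pre-injectivity, $|Z| = |A|^{|D|}$.

Suppose that $Z$ varies at $t$.
By \eqref{e:local}, there is $m \in M$ with $mt \in D$.
For each $k \in K$ we can thus write $mt = mks_k$ with $s_k \in F$, and
left-cancellation gives $t = ks_k$.
By right-cancellation, the elements $s_k$ are pairwise distinct.
Hence $t \in Ks$ for at least $|K|$ elements $s \in F$.
Proposition~\ref{p:shearer}, applied to the family $(Ks)_{s \in F}$, now gives
\[
|A|^{|D|} = |Z| \leq \prod_{s \in F} |\pi_{Ks}(Z)|^{1/|K|}.
\]
It remains to see that $|\pi_{Ks}(Z)| \leq |\pi_K(Y)|$.
If $z = \tau(x)$, then $sz = \tau(sx)$, since both sides take the value
$\mu((tsx)\vert_M)$ at each $t \in S$.
So $(sz)\vert_K$ belongs to $\pi_K(Y)$, and it determines $z\vert_{Ks}$ because
$z(ks) = (sz)(k)$.
\end{proof}

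\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\tau$ be pre-injective, with image $Y$ and memory set $M$.
We may assume that $A \neq \varnothing$ and, after enlarging $M$, that
$M \neq \varnothing$.
Let $K \subset S$ be non-empty and finite.
Corollary~\ref{c:folner}, with $U = MK$, and Lemma~\ref{l:count} show that
\[
|\pi_K(Y)| \geq |A|^{(1-\varepsilon)|K|} \quad \text{for every } \varepsilon > 0 .
\]
Therefore $\pi_K(Y) = A^K$.

Given $y \in A^S$, it follows that the sets
$C_t := \{x \in A^S : \tau(x)(t) = y(t)\}$, $t \in S$, have the finite intersection
property.
Each $C_t$ is defined by finitely many coordinates, so it is closed in the compact
product space $A^S$.
Hence some $x$ lies in every $C_t$, that is, $\tau(x) = y$.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{l:count} does not require $\mu$ to take its values in $A$.
Thus, over a cancellative left-amenable semigroup, a pre-injective cellular automaton
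$\tau \colon A^S \to B^S$ between two non-empty finite alphabets satisfies
$|\pi_K(\tau(A^S))| \geq |A|^{|K|}$ for every finite $K \subset S$.
\end{remark}

\section{An example of a cellular automaton}
\label{s:example}

It is shown in \cite{cc} that Theorem~\ref{t:main} fails for the bicyclic monoid,
which obeys neither cancellation law.
Losing right-cancellation is already enough.
To see this, we place a variant of Muller's automaton
(see \cite[Section~1.1]{bartholdi-myhill}) on a semidirect product, a construction
used by Klawe \cite{klawe} to separate the two laws.

\begin{example}[A left-cancellative left-amenable monoid without the Myhill property]
Let $G = \langle a,b,c : a^2 = b^2 = c^2 = 1 \rangle$ and let
$\varphi \colon G \to G$ be the trivial endomorphism.
Give $S := \N \times G$ the product
\[
(l,g)(n,h) := (l+n,\varphi^n(g)h),
\]
where $\varphi^0$ is the identity map, and identify $G$ with $\{0\} \times G$.
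This monoid is left-cancellative, since $(l,g)$ and the product determine first $n$
and then $h$.
As $(l,g)(n,1) = (l+n,1)$ for $n \geq 1$, taking for $\lambda(f)$ a fixed Banach limit
of the sequence $(f(n,1))_{n \geq 1}$ shows that $S$ is left-amenable.

With $A = \Z/3\Z$, define an additive cellular automaton by
\[
\tau(x)(s) := x(bs) + x(cs) + x(bas) + x(cas).
\]
It is not surjective, because $\tau(x)(a) = \tau(x)(1)$ for all $x$.
To check pre-injectivity, suppose that $x \neq 0$ is finitely supported and
$\tau(x) = 0$.
If $s \notin G$, then $gs = s$ for all $g \in G$, so $0 = \tau(x)(s) = 4x(s) = x(s)$.
The support of $x$ therefore lies in $G$; let $w$ be a longest reduced word in it.
By the symmetry between $b$ and $c$, we may assume that $w$ does not begin with $b$.
The words $cbw$, $babw$ and $cabw$ are then reduced and longer than $w$.
This gives $\tau(x)(bw) = x(w) \neq 0$, a contradiction.
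\end{example}

\end{document}
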